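\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Initial modules of syzygies, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Herzog proved that in any $\ZZ^n$-graded free resolution of a
submodule of a free $K[x_1,\ldots,x_n]$-module, the $p$th syzygy module has,
for a lex-refined basis, an initial module generated by monomials in
$x_{p+1},\ldots,x_n$. We give a short, self-contained proof. Setting $x_1=0$
turns a $p$th syzygy module into a $(p-1)$st one and does not change the
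generators of its initial module.

We also derive their lower bound $p+1$ for the Stanley depth of these modules.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\ldots,x_n]$ is a polynomial ring over a field $K$, with
its standard $\ZZ^n$-grading. The words graded and homogeneous refer to this
grading, modules are finitely generated, and maps preserve degrees.

An ordered homogeneous basis $e_1,\ldots,e_m$ of a free module determines an
initial module $\ini(N)$ for each graded submodule $N$: from every homogeneous
element of $N$ one keeps the monomial belonging to the first basis element that
occurs in it. Following Fl{\o}ystad and Herzog \cite{FH}, the basis is
\emph{lex-refined} when the sequence $\deg e_1,\ldots,\deg e_m$ is weakly
decreasing in the lexicographic order. Their main theorem
\cite[Theorem 1.1]{FH} concerns an arbitrary graded free resolution of a graded
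submodule of a free module. It says that for such a basis, the minimal
generators of the initial module of the $p$th syzygy module $Z_p$ are free of
the variables $x_1,\ldots,x_p$. Schreyer had obtained this behaviour for a
resolution and monomial orders built for the purpose, see
\cite[Section 15.5]{Ei}, whereas in \cite{FH} the resolution is given in
advance.

The only earlier proof known to us is the original one. It passes from
$Z_{p-1}$ to $Z_p$ by splitting a syzygy in two, expanding the boundary of one
part in a reduced Gr\"obner basis of $Z_{p-1}$, lifting this expansion, and
comparing multidegrees to see that the resulting correction leaves the initial
term intact.

We set $x_1=0$ in the whole resolution instead. This removes one variable,
lowers $p$ by one, and preserves the generators of $\ini(Z_p)$, so the theorem
follows by induction. The argument needs no Gr\"obner basis of another module,
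no division algorithm, and no result on depth or Tor. Its two ingredients are
classical in spirit. The first is that $x_1$ divides a homogeneous element as
soon as it divides the initial monomial. This is the property of the reverse
lexicographic order exploited by Bayer and Stillman \cite{BS}, see also
\cite[Section 15.7]{Ei}. The second is that a resolution stays exact modulo a
nonzerodivisor, as in \cite[Proposition 1.1.5]{BH}. Our contribution is to
observe that these two facts suffice. We prove both in the form needed.

\medskip
The theorem has an application to Stanley depth. A \emph{Stanley decomposition}
expresses a graded module $N\neq0$ as a finite direct sum of vector spaces
$zK[Y]$, with $z\in N$ homogeneous, $Y$ a set of variables, and $zK[Y]$ free
over $K[Y]$. One writes $\sdepth N$ for the largest $d$ such that some
decomposition has $|Y|\geq d$ in all its summands. By \cite[Theorem 2.2]{FH},
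either $Z_p$ is free or $\sdepth Z_p\geq p+1$. Bruns, Krattenthaler and Uliczka
\cite[Proposition 2.11, Corollary 2.12]{BKU} obtain this bound by reduction
modulo a regular sequence of variables, without considering initial modules.
Their argument is close in method to ours.

\medskip
Section~\ref{sec1} contains the proof of the main theorem, followed by a proof
of the relative version \cite[Proposition 1.2]{FH}. Section~\ref{sec2} deduces
the bound on Stanley depth. The results of \cite{FH} on boundary Gr\"obner bases
and on squarefree modules are not discussed here.

\section{Initial modules of multigraded syzygies}
\label{sec1}

After fixing notation we state the theorem and prove it by eliminating the
variables one by one.

\medskip
Let $F$ be a graded free module with homogeneous basis $e_1,\ldots,e_m$. A
nonzero homogeneous element of $F$ has the form
\begin{equation}\label{element}
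z=\sum_{j\in J}c_ju_je_j,\qquad
0\neq c_j\in K,\quad u_j \text{ a monomial},\quad
\deg u_j=\deg z-\deg e_j .
\end{equation}
Its \emph{initial monomial} $\ini(z)$ is $u_je_j$ for $j=\min J$. If
$N\subseteq F$ is a graded submodule, the initial monomials of its nonzero
homogeneous elements generate a module $\ini(N)=\bigoplus_jI_je_j$, where the
$I_j$ are monomial ideals. This is the usual initial module of $N$ for any
position-over-term order with $e_1>\cdots>e_m$. The lexicographic order is
taken with $x_1>\cdots>x_n$.

Now let $M$ be a graded submodule of a graded free module $F_0$, and let
$\cdots\to F_2\to F_1\to M\to0$ be any graded free resolution, minimal or not.
We regard it as an exact sequence of free modules
\begin{equation}\label{resolution}
\cdots\xrightarrow{\ \partial\ }F_2\xrightarrow{\ \partial\ }F_1
\xrightarrow{\ \partial\ }F_0 .
\end{equation}
The $i$th syzygy module of $M$ is $Z_i=\partial F_{i+1}\subseteq F_i$. Thus
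$Z_0=M$, and $Z_i=\Ker(F_i\to F_{i-1})$ for $i\geq1$.

\begin{Theorem}[Fl{\o}ystad--Herzog]\label{main}
Let $0\leq p\leq n$, and write $\ini(Z_p)=\bigoplus_jI_je_j$ with respect to any
lex-refined basis $e_1,\ldots,e_m$ of $F_p$. Then all minimal monomial
generators of the ideals $I_j$ lie in $K[x_{p+1},\ldots,x_n]$.
\end{Theorem}

\begin{proof}
We use induction on $p$, and allow as ground ring any $R=K[x_k,\ldots,x_n]$ with
at least $p$ variables, still graded by $\ZZ^n$. The claim is that $\ini(Z_p)$
is generated by monomials free of the first $p$ variables of $R$. For $p=0$
there is nothing to show.

Let $p\geq1$ and $x=x_k$. A bar denotes the substitution $x=0$. So $\bar F_i$ is
the free module over $\bar R=K[x_{k+1},\ldots,x_n]$ on the same basis as $F_i$,
and $\bar Z_i$ is the image of $Z_i$ in it. Since $x\,\partial g=0$ forces
$\partial g=0$, we have
\begin{equation}\label{cancel}
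xg\in Z_i\ \Longrightarrow\ g\in Z_i\qquad (i\geq1,\ g\in F_i).
\end{equation}

\noindent 1. \emph{The modules $\ini(Z_p)$ and $\ini(\bar Z_p)$ are generated
by the same monomials.} By \eqref{cancel} we may cancel powers of $x$ from
elements of $Z_p$. Hence $\ini(Z_p)$ is generated by the $\ini(z)$ with
$z\in Z_p$ homogeneous and $\bar z\neq0$. Write such a $z$ as in
\eqref{element}. The basis is lex-refined, so the first of the $u_j$ is
lexicographically the smallest. Some $u_j$ is free of $x$, the largest variable
of $R$, and therefore the smallest one is too. Thus $\ini(z)=\ini(\bar z)$, and
these $\bar z$ are all the nonzero homogeneous elements of $\bar Z_p$.

\smallskip
\noindent 2. \emph{The complex $\cdots\to\bar F_3\to\bar F_2\to\bar F_1$ is
exact.} Let $i\geq2$ and let $\bar f\in\bar F_i$ be a cycle, so that
$\partial f=xg$ for some $g\in F_{i-1}$. By \eqref{cancel}, $g=\partial h$ for
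some $h\in F_i$. Then $f-xh$ is a cycle, hence a boundary, and it reduces to
$\bar f$.

\smallskip
By 2, $\bar Z_p$ is the $(p-1)$st syzygy module of the submodule $\bar Z_1$ of
$\bar F_1$. By induction, $\ini(\bar Z_p)$ is generated by monomials in
$x_{k+p},\ldots,x_n$. By 1, so is $\ini(Z_p)$.
\end{proof}

\begin{Remark}
Iterating step 1 shows slightly more: $\ini(Z_p)$ has the same generators as the
initial module of the image of $Z_p$ under $x_1=\cdots=x_p=0$. It can therefore
be computed in $n-p$ variables, from the matrix of $F_{p+1}\to F_p$.
\end{Remark}

Fl{\o}ystad and Herzog derive their theorem from the following statement about a
single map. We did not need it above, but it follows from the same two steps.

\begin{Proposition}\label{relative}
Let $F$ and $G$ be graded free $S$-modules with lex-refined bases, let
$\varphi\colon F\to G$ have kernel $N$ and image $M$, and let $1\leq p\leq n$.
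If the minimal generators of $\ini(M)$ are free of $x_1,\ldots,x_{p-1}$, then
those of $\ini(N)$ are free of $x_1,\ldots,x_p$.
\end{Proposition}

\begin{proof}
We again work over $R$ and use induction on $p$. Step 1 applies to every graded
submodule with the cancellation property \eqref{cancel}, in particular to the
kernel $N$. So $\ini(N)$ and $\ini(\bar N)$ have the same generators, which
settles the case $p=1$.

For $p\geq2$ the module $M$ has the cancellation property as well. Otherwise,
among the homogeneous $g\notin M$ with $xg\in M$, choose one whose first basis
element comes as late as possible. We have $x\ini(g)\in\ini(M)$, and the
generators of $\ini(M)$ are free of $x$, so $\ini(g)\in\ini(M)$. Subtracting
from $g$ a homogeneous element of $M$ with the same initial term contradicts the
choice of $g$.

Step 1 now shows that $\ini(M)$ and $\ini(\bar M)$ have the same generators.
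Moreover $\Ker\bar\varphi=\bar N$, as in step 2: if $\varphi(f)=xg$, then
$g=\varphi(h)$ for some $h$, and $f-xh\in N$. Since $\Img\bar\varphi=\bar M$,
the induction hypothesis applied to $\bar\varphi$ finishes the proof.
\end{proof}

\section{The Stanley depth of syzygy modules}
\label{sec2}

In this section we pass from initial modules to Stanley decompositions. The
filtration in the next lemma is the one used in \cite[Lemma 2.1]{FH}. Its
factors are decomposed by truncating exponents, a device familiar from
\cite{HVZ}.

\begin{Lemma}\label{decomp}
Let $N\neq0$ be a graded submodule of a free module with homogeneous basis
$e_1,\ldots,e_m$. Suppose that $\ini(N)=\bigoplus_jI_je_j$ is generated by
monomials in $x_{p+1},\ldots,x_n$. If $p<n$, then $\sdepth N\geq p+1$. If $p=n$,
then $N$ is free.
\end{Lemma}

\begin{proof}
Put $N_j=N\cap(Se_j+\cdots+Se_m)$ and $N_{m+1}=0$. Taking the $e_j$-component
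gives exact sequences
\[
0\to N_{j+1}\to N_j\to I_je_j\to0 .
\]
If $p=n$, each $I_j$ is $0$ or $S$, so these sequences split and $N$ is free.

Let $p<n$, fix $j$, and let $d$ bound all exponents in the minimal generators of
$I_j$. Consider the monomials $w$ in $x_{p+2},\ldots,x_n$ which have all
exponents at most $d$ and satisfy $x_{p+1}^cw\in I_j$ for some $c\geq0$. For
each of them let $c(w)$ be the least such $c$, and let $Y_w$ consist of
$x_1,\ldots,x_{p+1}$ and of those $x_i$, $i\geq p+2$, whose exponent in $w$
equals $d$. A monomial $x_1^{a_1}\cdots x_n^{a_n}$ lies in $I_j$ if and only if
$x_{p+1}^{a_{p+1}}\prod_{i\geq p+2}x_i^{\min(a_i,d)}$ does. Hence
\[
I_j=\bigoplus_w x_{p+1}^{c(w)}w\,K[Y_w].
\]
Lift each $x_{p+1}^{c(w)}we_j$ to a homogeneous element $z_w\in N_j$. The space
$z_wK[Y_w]$ maps isomorphically onto the corresponding summand of $I_je_j$, so
\[
N_j=N_{j+1}\oplus\bigoplus_wz_wK[Y_w].
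\]
Taking all $j$ together, we obtain a Stanley decomposition of $N$ in which every
set of variables has at least $p+1$ elements.
\end{proof}

\begin{Theorem}[Fl{\o}ystad--Herzog]\label{stanley}
For every resolution \eqref{resolution} and every $p\geq0$, either $Z_p$ is free
or $\sdepth Z_p\geq p+1$.
\end{Theorem}

\begin{proof}
We may assume $Z_p\neq0$. Any homogeneous basis of $F_p$ becomes lex-refined
after reordering, so for $p\leq n$ the assertion follows from
Theorem~\ref{main} and Lemma~\ref{decomp}. For $p>n$, the module $Z_p$ is the
$n$th syzygy module of $Z_{p-n}\subseteq F_{p-n}$, and so it is free by the case
$p=n$.
\end{proof}

\end{document}
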